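# Rate of convergence in the central limit theorem for strongly ergodic Markov chains: a proof without perturbation theory

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte du théorème de Berry–Esseen de Hervé pour les chaînes de Markov fortement ergodiques. Elle n'utilise ni décomposition spectrale ni théorème de perturbation. L'hypothèse sur le rayon spectral essentiel devient inutile et, dans le cas stationnaire, la vitesse $n^{-\tau/2}$ ($\tau<1$) est remplacée par $n^{-1/2}$.

**Abstract.** We give a short proof of Hervé's Berry–Esseen theorem for strongly ergodic Markov chains. It uses no spectral decomposition and no perturbation theorem. A martingale estimate and the Doeblin–Fortet inequality show directly that the Fourier kernels satisfy $\|Q(t)^n\|\le Ce^{-cnt^2}$. The theorem then follows by cutting the time interval in half. The hypothesis on the essential spectral radius is no longer needed, and in the stationary case the rate $n^{-\tau/2}$ ($\tau<1$) improves to $n^{-1/2}$.

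## 1. Introduction

Let $(X_n)_{n\ge0}$ be a Markov chain on a measurable space $(E,\mathcal E)$, with transition kernel $Q$, invariant probability $\nu$ and initial law $\mu_0$. Given a real $\nu$-integrable function $\xi$ with $\nu(\xi)=0$, we study the normal approximation of $S_n=\xi(X_1)+\dots+\xi(X_n)$.

Hervé [6] proved two theorems on this question when $Q$ is geometrically ergodic on a Banach space and $\xi$ has only a third moment. The first gives the rate $n^{-\tau/2}$, for every $\tau<1$, when $\mu_0=\nu$. The second gives $n^{-1/2}$, and allows other initial laws, under an additional hypothesis involving a second Banach space.

His proof follows Nagaev's spectral method [13]. The Keller–Liverani theorem [11] provides a dominant eigenvalue of the Fourier kernel, and contour integrals of the resolvent control the eigenvectors and the remainder. The eigenvalue is then expanded by means of a martingale estimate, a complex logarithm and a lemma from [5]. The theorem is taken up in [8], and [7] gives a version with uniform constants. Both papers work with the Keller–Liverani theorem.

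Other approaches use more structure: Harris recurrence in [1], a Banach algebra in [12], or a representation by independent variables in [10] and [2]. We know of no earlier proof of the general theorem that avoids [11].

The proof given here has three steps. We describe them for small $|t|$ and asymptotic variance $1$.

1. The linear forms $\nu Q(t)^n$ and $e^{-nt^2/2}\nu$ differ in norm by $O(|t|)$, uniformly in $n$.
2. With the Doeblin–Fortet inequality, this gives $\|Q(t)^N\|\le 1/2$ for some $N$ of order $t^{-2}$.
3. Applying the first estimate to one half of the time interval and the second to the other half gives an error $O(|t|e^{-cnt^2})$ on the characteristic function. Esseen's smoothing inequality turns this into the rate $n^{-1/2}$.

A general initial law is then handled by one telescoping sum.

Tested on the constant function, step 1 is Corollary 4.1 of [6]. Hervé obtains it from Gordin's martingale decomposition [4] and an argument adapted from Jan [9]. The recursion and the time shift in Section 4.1 are theirs, and we prove them again in a shorter form. Passing from a weak norm to a strong norm through a Doeblin–Fortet inequality is also a standard device, and it underlies [11]. Blocks on which Fourier operators contract are used for local limit theorems in [3]. What we add is that the time shift applies to every centred function of the Banach space, and that the resulting estimate replaces the whole spectral analysis, through steps 2 and 3.

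The results are stated in Section 2, illustrated in Section 3 and proved in Section 4. Section 4 does not depend on Section 3.

**Notation.** We write $\mathcal B'$ for the dual of a Banach space $\mathcal B$ and $\mathcal L(\mathcal B)$ for its bounded operators. The constant function $1$ is denoted by $\mathbf 1$, and the standard normal distribution function by $\Phi$. The symbols $\mathbb P_\mu$ and $\mathbb E_\mu$ refer to the chain with initial law $\mu$. The norm of $\mathbb L^p(\nu)$ or $\mathbb L^p(\mathbb P_\nu)$ is $\|\cdot\|_p$. Recall that $Q$ is a contraction of each $\mathbb L^p(\nu)$.

The Fourier kernels are $Q(t)f=Q(e^{it\xi}f)$, $t\in\mathbb R$. By the Markov property,

$$Q(t)^nf(X_0)=\mathbb E_\mu\big[e^{itS_n}f(X_n)\,\big|\,X_0\big] \tag{1.1}$$

whenever $f(X_n)$ is $\mathbb P_\mu$-integrable.

## 2. Hypotheses and statements of the results

Let $(\mathcal B,\|\cdot\|)$ be a Banach space of complex measurable functions on $E$, or of classes of such functions modulo $\nu$. Suppose that it contains $\mathbf 1$ and maps continuously into $\mathbb L^1(\nu)$. As in [6], $Q$ is called *$\mathcal B$-geometrically ergodic* if $Q\in\mathcal L(\mathcal B)$ and there are $C$ and $\kappa\in(0,1)$ such that

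$$\|Q^nf-\nu(f)\mathbf 1\|\le C\kappa^n\|f\|\qquad(n\ge0,\ f\in\mathcal B).$$

If moreover $\xi\in\mathcal B\subset\mathbb L^3(\nu)$, we can define

$$\check\xi=\sum_{n\ge0}Q^n\xi,\qquad \sigma^2=\nu(\check\xi^2)-\nu\big((Q\check\xi)^2\big),\qquad \psi=Q(\check\xi^2)-(Q\check\xi)^2-\sigma^2\mathbf 1 .$$

When $\sigma^2>0$, put

$$\Delta_n(\mu)=\sup_{x\in\mathbb R}\Big|\mathbb P_\mu\Big(\frac{S_n}{\sigma\sqrt n}\le x\Big)-\Phi(x)\Big| .$$

**Hypothesis $(\mathcal H_0)$.** *There is a Banach space $\mathcal B$, with $\xi\in\mathcal B\subset\mathbb L^3(\nu)$, for which the following hold.*

(H1) *$Q$ is $\mathcal B$-geometrically ergodic.*

(H2) $\sum_{p\ge0}\|Q^p\psi\|_{3/2}<\infty$.

(DF) *There are an open interval $I\ni0$ and constants $C$ and $\kappa\in(0,1)$ such that, for $t\in I$, we have $Q(t)\in\mathcal L(\mathcal B)$ and*

$$\|Q(t)^nf\|\le C\kappa^n\|f\|+C\|f\|_1\qquad(n\ge1,\ f\in\mathcal B).$$

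**Theorem 2.1.** *If $(\mathcal H_0)$ holds and $\sigma^2>0$, then $\Delta_n(\nu)=O(n^{-1/2})$.*

**Hypothesis $(\widetilde{\mathcal H}_0)$.** *Hypothesis $(\mathcal H_0)$ holds, and $\mathcal B$ is contained in a Banach space $(\widetilde{\mathcal B},\|\cdot\|_\sim)$ on which $Q$ is geometrically ergodic. Moreover, for some $C$ and all sufficiently small $|t|$,*

$$\|Q(t)f-Qf\|_\sim\le C|t|\,\|f\|\qquad(f\in\mathcal B). \tag{2.1}$$

**Theorem 2.2.** *If $(\widetilde{\mathcal H}_0)$ holds, $\sigma^2>0$ and $\mu_0\in\widetilde{\mathcal B}'$, then $\Delta_n(\mu_0)=O(n^{-1/2})$.*

***Remarks.***

1. The hypotheses $(\mathcal H)$ and $(\widetilde{\mathcal H})$ of [6] are $(\mathcal H_0)$ and $(\widetilde{\mathcal H}_0)$ with two further requirements. One is the bound $\nu(|e^{it\xi}-1|\,|f|)\le C|t|\,\|f\|$, which in fact follows from (4.1) below and Hölder's inequality. The other is that $Q(t)$ have essential spectral radius at most $\kappa$, and we do not use it. The two theorems above therefore contain Theorems 2.1 and 2.2 of [6].

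2. The rate in Theorem 2.1 is optimal, as independent Bernoulli variables show. The exponent $\tau<1$ in [6] comes from the Hölder estimates in the Keller–Liverani theorem. Here the space $\widetilde{\mathcal B}$ serves only to change the initial law.

3. The assumptions $\xi\in\mathcal B\subset\mathbb L^3(\nu)$ and (H2) enter only through (4.1) and (4.2) below. The proof thus also covers the variant in [6, Remark 7], where $\xi\notin\mathcal B$ and a solution $\check\xi\in\mathbb L^3(\nu)$ of $\check\xi-Q\check\xi=\xi$ is given. For that variant, $\mathcal B\subset\mathbb L^{3/2}(\nu)$ is enough.

## 3. Examples

The two applications below are essentially those of [6] and [8]. They show what remains to be checked once the essential spectral radius is out of the hypotheses. The Lipschitz iterative models of [6, Section 3.2] are covered as well, by Remark 1, and the compactness argument given there can be omitted.

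### 3.1. Application to $V$-geometrically ergodic chains

Let $V:E\to[1,\infty)$ be measurable, with $\nu(V)<\infty$. For $0<a\le1$, let $\mathcal B_a$ be the space of measurable functions whose norm $\sup_E|f|/V^a$ is finite.

**Corollary 3.1** (cf. [6, Corollary 3.1]). *Suppose that $Q$ is $\mathcal B_1$-geometrically ergodic and that $|\xi|^3/V$ is bounded. If $\sigma^2>0$ and $\mu_0(V^{2/3})<\infty$, then $\Delta_n(\mu_0)=O(n^{-1/2})$.*

**Proof.** Let $m$ be the total variation measure of $Q^n(x,\cdot)-\nu$. By hypothesis, $m(V)\le C\kappa^nV(x)$. Hölder's inequality gives $m(V^a)\le2^{1-a}(C\kappa^n)^aV(x)^a$, so $Q$ is geometrically ergodic on every $\mathcal B_a$.

Take $\mathcal B=\mathcal B_{1/3}$ and $\widetilde{\mathcal B}=\mathcal B_{2/3}$. These spaces map continuously into $\mathbb L^3(\nu)$ and $\mathbb L^{3/2}(\nu)$ respectively. Since $\psi\in\widetilde{\mathcal B}$ and $\nu(\psi)=0$, (H2) holds. Condition (DF) follows from $|Q(t)^nf|\le Q^n|f|$ and (H1). Finally, (2.1) follows from $|Q(t)f-Qf|\le|t|\,Q|\xi f|$ and $\|\xi f\|_\sim\le\|\xi\|\,\|f\|$. $\square$

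### 3.2. Application to chains with a spectral gap on $\mathbb L^2(\nu)$

**Corollary 3.2** (cf. [8, Corollary 6.3]). *Suppose that $Q$ is $\mathbb L^2(\nu)$-geometrically ergodic and that $\xi\in\mathbb L^3(\nu)$. If $\sigma^2>0$ and $\mu_0$ has a density in $\mathbb L^3(\nu)$, then $\Delta_n(\mu_0)=O(n^{-1/2})$.*

**Proof.** The operators $f\mapsto Q^nf-\nu(f)\mathbf 1$ have norm at most $2$ on $\mathbb L^1(\nu)$ and on $\mathbb L^\infty(\nu)$. By Riesz–Thorin interpolation, $Q$ is geometrically ergodic on $\mathcal B=\mathbb L^3(\nu)$ and on $\widetilde{\mathcal B}=\mathbb L^{3/2}(\nu)$. Conditions (H2), (DF) and (2.1) are checked exactly as in the previous proof. $\square$

## 4. Proof of Theorems 2.1 and 2.2

Assume $(\mathcal H_0)$. Replacing $\xi$ by $\xi/\sigma$, we may suppose that $\sigma=1$. We take the same $\kappa$ in (H1) and (DF). The letter $C$ denotes constants that may change from line to line. These constants, and those implied by $O(\cdot)$, do not depend on $t$, on the time indices or on the test function $f$.

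The natural map $\mathcal B\to\mathbb L^{3/2}(\nu)$ has a closed graph, because $\mathcal B\to\mathbb L^1(\nu)$ is continuous. Hence

$$\|f\|_{3/2}\le C\|f\|\qquad(f\in\mathcal B). \tag{4.1}$$

The function $\check\xi\in\mathbb L^3(\nu)$ is real $\nu$-almost everywhere. By (H2), the series $\check\psi=\sum_{p\ge0}Q^p\psi$ converges in $\mathbb L^{3/2}(\nu)$. Thus

$$\xi=\check\xi-Q\check\xi,\qquad\psi=\check\psi-Q\check\psi,\qquad\text{with }\check\xi\in\mathbb L^3(\nu),\ \check\psi\in\mathbb L^{3/2}(\nu). \tag{4.2}$$

### 4.1. An inequality for weighted characteristic functions

For $n\ge0$, define a linear form on $\mathcal B$ by

$$D_{n,t}(f)=\nu\big(Q(t)^nf\big)-e^{-nt^2/2}\nu(f).$$

**Proposition 4.1.** *For $n\ge0$, $|t|\le1$ and $f\in\mathcal B$, we have $|D_{n,t}(f)|\le C|t|\,\|f\|$.*

In this subsection the chain is stationary and $\mathbb E=\mathbb E_\nu$. Put

$$\mathcal F_n=\sigma(X_0,\dots,X_n),\qquad U_n=\check\xi(X_n)-Q\check\xi(X_{n-1}),\qquad T_n=U_1+\dots+U_n,\qquad T_0=0.$$

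Then $\|U_n\|_3=\|U_1\|_3<\infty$. The Markov property and the definition of $\psi$ give

$$\mathbb E[U_{n+1}\mid\mathcal F_n]=0,\qquad\mathbb E[U_{n+1}^2\mid\mathcal F_n]=1+\psi(X_n). \tag{4.3}$$

By (4.2), $S_n-T_n=Q\check\xi(X_0)-Q\check\xi(X_n)$. Therefore

$$\|S_n-T_n\|_3\le2\|\check\xi\|_3. \tag{4.4}$$

**Lemma 4.1.** *For $h\in\mathbb L^{3/2}(\nu)$, $n\ge0$ and $t\in\mathbb R$,*

$$\big|\mathbb E\big[e^{itT_n}(h-Qh)(X_n)\big]\big|\le2|t|\,\|U_1\|_3\,\|h\|_{3/2}.$$

**Proof.** Stationarity and the Markov property give, respectively,

$$\mathbb E\big[e^{itT_n}h(X_n)\big]=\mathbb E\big[e^{it(T_n+U_{n+1}-U_1)}h(X_{n+1})\big],\qquad
\mathbb E\big[e^{itT_n}Qh(X_n)\big]=\mathbb E\big[e^{itT_n}h(X_{n+1})\big].$$

The difference has modulus at most $|t|\,\mathbb E\big[|U_{n+1}-U_1|\,|h(X_{n+1})|\big]$. Apply Hölder's inequality. $\square$

**Proof of Proposition 4.1.** We have $D_{n,0}=0$, so let $0<|t|\le1$. Put $a_n=\mathbb E[e^{itT_n}]$. Apply the inequality $|e^{ix}-1-ix+x^2/2|\le|x|^3/6$ with $x=tU_{n+1}$. By (4.3),

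$$a_{n+1}=\Big(1-\frac{t^2}2\Big)a_n-\frac{t^2}2\,\mathbb E\big[e^{itT_n}\psi(X_n)\big]+O(|t|^3).$$

The last expectation is $O(|t|)$, by Lemma 4.1 with $h=\check\psi$. Since $|a_n|\le1$, it follows that $a_{n+1}=e^{-t^2/2}a_n+O(|t|^3)$. Iterating from $a_0=1$, we get

$$|a_n-e^{-nt^2/2}|\le\frac{C|t|^3}{1-e^{-t^2/2}}\le C|t|. \tag{4.5}$$

Now let $f\in\mathcal B$ and $h=\sum_{j\ge0}\big(Q^jf-\nu(f)\mathbf 1\big)$. Then $f=\nu(f)\mathbf 1+h-Qh$, and $\|h\|_{3/2}\le C\|f\|$ by (H1) and (4.1). Using (1.1), we can write

$$D_{n,t}(f)=\mathbb E\big[(e^{itS_n}-e^{itT_n})f(X_n)\big]+\mathbb E\big[e^{itT_n}(h-Qh)(X_n)\big]+\nu(f)\big(a_n-e^{-nt^2/2}\big).$$

Each term is $O(|t|\,\|f\|)$. For the first, use Hölder's inequality with (4.4) and (4.1). For the second, use Lemma 4.1. For the third, use (4.5). $\square$

### 4.2. Decay of the iterated Fourier kernels

**Proposition 4.2.** *There are $\delta\in(0,1]$ and $c\in(0,1/2]$ such that*

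$$\|Q(t)^n\|_{\mathcal L(\mathcal B)}\le Ce^{-cnt^2}\qquad(n\ge0,\ |t|\le\delta).$$

**Proof.** By (DF) and (4.1), the quantity $M=\sup\{\|Q(t)^n\|_{\mathcal L(\mathcal B)}:n\ge0,\ t\in I\}$ is finite. This settles the case $t=0$.

Let $t\in I\cap[-1,1]$, $k,m\ge1$ and $\|f\|\le1$. Put $g=Q(t)^mf$, so that $\|g\|\le M$. We have

$$\|Q(t)^kg\|_1\le\|Q(t)^kg-Q^kg\|_1+\|Q^kg-\nu(g)\mathbf 1\|_1+|\nu(g)|.$$

- By (1.1) and (4.1), the first term is at most $|t|\,\mathbb E_\nu|S_k\,g(X_k)|\le k|t|\,\|\xi\|_3\|g\|_{3/2}\le Ck|t|$.
- By (H1), the second is at most $C\kappa^k$.
- By Proposition 4.1, the third is at most $C(e^{-mt^2/2}+|t|)$.

Apply (DF), with $n=k$, to the function $Q(t)^kg=Q(t)^{m+k}f$, whose norm is at most $M$. We obtain a constant $K$, independent of $k$, $m$ and $t$, such that

$$\|Q(t)^{m+2k}\|_{\mathcal L(\mathcal B)}\le K\big(\kappa^k+k|t|+e^{-mt^2/2}\big).$$

Fix $k$ with $K\kappa^k\le1/6$. Then fix $\delta\in(0,1]$ with $[-\delta,\delta]\subset I$ and $Kk\delta\le1/6$, and fix $A>0$ with $Ke^{-A/2}\le1/6$.

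For $0<|t|\le\delta$, let $N=\lceil A/t^2\rceil+2k$. Then $\|Q(t)^N\|_{\mathcal L(\mathcal B)}\le1/2$ and $N\le(A+2k+1)/t^2$. Consequently

$$\|Q(t)^n\|_{\mathcal L(\mathcal B)}\le M\,2^{-\lfloor n/N\rfloor}\le2Me^{-cnt^2},\qquad c=\frac{\ln2}{A+2k+1}.\qquad\square$$

### 4.3. Proof of Theorem 2.1

The definition of $D_{n,t}$ gives, for $m,\ell\ge0$, the identity

$$D_{m+\ell,t}(\mathbf 1)=D_{m,t}\big(Q(t)^\ell\mathbf 1\big)+e^{-mt^2/2}D_{\ell,t}(\mathbf 1).$$

For $|t|\le\delta$, Propositions 4.1 and 4.2 bound the right side in modulus by $C|t|\,(e^{-c\ell t^2}+e^{-mt^2/2})$. Take $m=\lfloor n/2\rfloor$ and $\ell=n-m$. Both are at least $(n-1)/2$, so

$$\big|\mathbb E_\nu[e^{itS_n}]-e^{-nt^2/2}\big|=|D_{n,t}(\mathbf 1)|\le C|t|\,e^{-cnt^2/2}\qquad(n\ge1,\ |t|\le\delta). \tag{4.6}$$

Esseen's smoothing inequality [14, Chapter V, Theorem 2] states that there is an absolute constant $K_0$ such that, for every real random variable $Z$ and every $T>0$,

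$$\sup_x|\mathbb P(Z\le x)-\Phi(x)|\le K_0\int_{-T}^{T}\frac{|\mathbb E[e^{iuZ}]-e^{-u^2/2}|}{|u|}\,du+\frac{K_0}T .$$

Take $Z=S_n/\sqrt n$ and $T=\delta\sqrt n$, and use (4.6) at $t=u/\sqrt n$. This gives

$$\Delta_n(\nu)\le\frac C{\sqrt n}\int_{\mathbb R}e^{-cu^2/2}\,du+\frac{K_0}{\delta\sqrt n}=O(n^{-1/2}).\qquad\square$$

### 4.4. Proof of Theorem 2.2

By the smoothing inequality, it suffices to prove (4.6) with $\mathbb E_{\mu_0}$ in place of $\mathbb E_\nu$, possibly for a smaller $\delta$.

Since $\mu_0\in\widetilde{\mathcal B}'$ and $Q$ is $\widetilde{\mathcal B}$-geometrically ergodic, there is $\rho\in(0,1)$ such that

$$|(\mu_0-\nu)(Q^jg)|=\big|\mu_0\big(Q^jg-\nu(g)\mathbf 1\big)\big|\le C\rho^j\|g\|_\sim\qquad(j\ge0,\ g\in\widetilde{\mathcal B}). \tag{4.7}$$

Decrease $\delta$ so that (2.1) holds for $|t|\le\delta$ and $\rho e^{c\delta^2}<1$. Apply $\mu_0-\nu$ to the telescoping identity

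$$Q(t)^n\mathbf 1-\mathbf 1=\sum_{j=0}^{n-1}Q^j\,\big(Q(t)-Q\big)\,Q(t)^{n-1-j}\mathbf 1 .$$

Using (4.7), then (2.1), then Proposition 4.2, we obtain for $|t|\le\delta$

$$\big|\mathbb E_{\mu_0}[e^{itS_n}]-\mathbb E_\nu[e^{itS_n}]\big|\le C|t|\sum_{j=0}^{n-1}\rho^je^{-c(n-1-j)t^2}\le C|t|\,e^{-cnt^2}.$$

Adding this to (4.6) gives the required estimate. $\square$
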